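\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Li}{\mathrm{Li}}
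\newcommand{\Eis}{\mathrm{Eis}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Mixed Tate motives and iterated Eisenstein integrals for $\Gamma_1(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq7$ be a prime. We show that the motivic iterated integrals of Eisenstein series for $\Gamma_1(p)$, of all weights and lengths, do not generate the motivic periods of mixed Tate motives over $\Z[\mu_p,\frac1p]$. Hence the theorem of Brown and Saad for $\SL_2(\Z)$ does not extend to $\Gamma_1(N)$. For $p\geq11$, the period $\Li_3(4\sin^2(\pi/p))$ is an explicit counterexample. The obstruction persists for infinite families of composite levels. We also show that it disappears for $\Gamma(p)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mixed Tate periods and Eisenstein series}

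Let $\cH_N=\bigoplus_{k\geq0}\cH_{N,k}$ be the ring of effective motivic periods of mixed Tate motives over $\Z[\mu_N,\frac1N]$, graded by weight. Its abstract structure is known \cite{DG}, but for most $N$ no explicit family of generators of level $N$ is available (see \cite{BrICM}). Iterated integrals on $\mathbb{G}_m\setminus\mu_N$ suffice when $N$ is a power of $2$ or $3$ \cite{De,BrMT,Hi}. They do not suffice when $N\geq5$ is prime \cite{GoDih}.

Brown \cite{BrMMV} proposed the relative completions of fundamental groups of modular curves as a richer source of mixed motives. Among modular forms, it is the Eisenstein series whose motives are of Tate type, and Hopper \cite{Ho} matched the higher odd $K$-groups of $\Z[\mu_N,\frac1N]$ with Eisenstein series for $\Gamma_1(N)$. Iterated integrals of these series are therefore the natural candidates for generators of $\cH_N$.

Let us fix the setting. Let $G$ be the Tannaka group of the category of graded-polarizable $\Q$-mixed Hodge structures, and put $\cP=\cO(G)\otimes\C$. This ring is spanned by the functions
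\[
[V,\omega,\gamma]:g\mapsto\gamma(g\omega)\qquad(\omega\in V_\C,\ \gamma\in V_\Q^\vee),
\]
and evaluation at $g=1$ gives the numerical period. The Hodge realization induces a ring homomorphism $\cH_N\to\cP$.

Let $\Gamma\subset\SL_2(\Z)$ be a congruence subgroup. An \emph{iterated Eisenstein integral} for $\Gamma$ is a regularized iterated integral
\begin{equation}\label{eq:IEI}
\int_\gamma f_1(\tau)\tau^{j_1}d\tau\cdots f_l(\tau)\tau^{j_l}d\tau\qquad(0\leq j_i\leq k_i-2),
\end{equation}
where $f_i$ is a holomorphic Eisenstein series of weight $k_i\geq2$ for $\Gamma$ and $\gamma$ is a path between two cusps \cite{Ma,BrMMV}. It has a motivic lift in $\cP$, recalled in Section \ref{sec:rel}. We write $\cE(\Gamma)\subset\cP$ for the $\C$-algebra generated by these lifts, the motivic $2\pi i$, and its inverse.

\begin{defn}
We denote by $E(N)$ the assertion that the image of $\cH_N$ in $\cP$ is contained in $\cE(\Gamma_1(N))$.
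\end{defn}

Saad \cite{Sa} expressed all motivic multiple zeta values by iterated Eisenstein integrals for $\SL_2(\Z)$. Together with \cite{BrMT}, this gives the following.

\begin{thm}[Brown, Saad]
$E(1)$ is true.
\end{thm}

To our knowledge, it has been open whether this extends to all levels. We show that it does not.

\begin{thm}\label{thm:main}
$E(p)$ is false for every prime $p\geq7$.
\end{thm}

\begin{rem}
An identity between motivic periods in any finer sense induces an identity in $\cP$. Thus, working in $\cP$ with complex coefficients only strengthens Theorem \ref{thm:main}. We make no claim about numerical identities which are not motivic.
\end{rem}

\subsection{The missing periods}

Let $p\geq7$ be a prime and $M\geq1$ an integer prime to $p$. Let $\Delta_M$ be the quotient of $(\Z/p\Z)^\times$ by the subgroup generated by $-1$ and the primes dividing $M$. Put
\[
s=\left\lfloor\frac{\#\Delta_M-1}{2}\right\rfloor,
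\]
and let $\Gamma$ be any group with
\begin{equation}\label{eq:Gamma}
\Gamma_1(p)\cap\Gamma(M)\subset\Gamma\subset\Gamma_1(p).
\end{equation}
We write $\cH_{p,k}^\Gamma$ for the space of elements of $\cH_{p,k}$ whose image lies in $\cE(\Gamma)$. Theorem \ref{thm:main} follows from the case $M=1$ of the next result.

\begin{thm}\label{thm:codim}
The codimension of $\cH^\Gamma_{p,3}$ in $\cH_{p,3}$ is at least $s$. In particular, $E(pM)$ is false whenever $\#\Delta_M\geq3$.
\end{thm}

For example, $M$ may be any product of powers of primes congruent to $\pm1$ modulo $p$. For prime $M$, the same index $\#\Delta_M$ appears in Hirose's lower bound for the defect of cyclotomic multiple zeta values in weight $2$ \cite[Section 6]{Hi}.

A missing period can be written down explicitly. The numbers $z=4\sin^2(\pi/p)$ and $1-z$ are units of $\Z[\mu_p,\frac1p]$, so that $\Li_3^\mm(z)\in\cH_{p,3}$.

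\begin{thm}\label{thm:Li3}
Suppose that $2$, $3$ and $6$ are nontrivial in $\Delta_M$. Then
\[
\Li_3^\mm\bigl(4\sin^2(\pi/p)\bigr)\notin\cH^\Gamma_{p,3}.
\]
This applies to $\Gamma=\Gamma_1(p)$ for every prime $p\geq11$.
\end{thm}

Put $r=(p-1)/2$. The symbol maps $\cH_{p,k}$ onto $(\Z[\mu_p,\frac1p]^\times\otimes\Q)^{\otimes k}$, which has dimension $r^k$. When $s>0$, only an exponentially small part of this space is reached.

\begin{cor}\label{cor:symbol}
The symbols of the elements of $\cH^\Gamma_{p,k}$ form a space of dimension at most $r^k(1-s/r^3)^{\lfloor k/3\rfloor}$.
\end{cor}

\begin{rem}
We do not settle the variants of $E(N)$ in which cusp forms are allowed or $\Gamma_1(N)$ is replaced by $\Gamma(N)$. Section \ref{sec:full} shows that our obstruction does not apply to $\Gamma(p)$.
\end{rem}

The proof constructs a derivation of $\cP$ which kills $\cE(\Gamma)$ but not $\cH_{p,3}$. One difficulty is that the Eisenstein integrals do not in general span a sub-Hodge structure of the coordinate ring of the relative completion \cite{HaMod}. We show that their span is nevertheless stable under derivations of Hodge type $(-1,-1)$. We then use local monodromy, as Brown does in level one \cite{BrMMV}, to reduce Eisenstein series of all weights to modular units.

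\section{Preliminaries}

\subsection{Derivations of type $(-1,-1)$}

Every mixed Hodge structure $V$ has Deligne's bigrading $V_\C=\bigoplus I^{a,b}V$. It is functorial, exact and compatible with tensor products, and $F^jV=\bigoplus_{a\geq j}I^{a,b}V$. The Lie algebra of $G$ is a pro-mixed Hodge structure. Its complexification acts on $\cP$ by the derivations
\[
\theta[V,\omega,\gamma]=[V,\theta\omega,\gamma].
\]
An element of $I^{-1,-1}\Lie G$ maps $I^{a,b}V$ to $I^{a-1,b-1}V$. Hence it kills every direct sum of pure Hodge structures, and it kills the motivic $2\pi i$.

\begin{lem}\label{lem:delta}
For every homomorphism $\lambda:\C^\times\to\C$, there is $\delta_\lambda\in I^{-1,-1}\Lie G$ such that $\delta_\lambda\log^\mm(z)=\lambda(z)$ for all $z\in\C^\times$.
\end{lem}

\begin{proof}
The unipotent radical $U$ of $G$ acts on the Kummer extension attached to $z$ through a homomorphism $U\to\mathbb{G}_a$. This homomorphism is additive in $z$, and it is nonzero unless $z$ is a root of unity. Hence the morphism of pro-mixed Hodge structures $\Lie U\to\mathrm{Hom}(\C^\times,\Q(1))$ is surjective. Now apply the exact functor $I^{-1,-1}$.
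\end{proof}

We fix one $\delta_\lambda$ for each $\lambda$. By \cite{DG}, the graded Lie algebra of mixed Tate motives over $\Z[\mu_p,\frac1p]$ is free, and its weight one part is dual to $\Z[\mu_p,\frac1p]^\times\otimes\Q$. So $\lambda$ defines a derivation $\partial_\lambda$ of $\cH_p\otimes\C$ which lowers the weight by one. On mixed Tate objects, Deligne's bigrading is the canonical grading. Therefore $\cH_p\otimes\C\to\cP$ intertwines $\partial_\lambda$ and $\delta_\lambda$.

The \emph{symbol} of $\xi\in\cH_{p,k}$ is the multilinear form
\[
(\lambda_1,\dots,\lambda_k)\mapsto\partial_{\lambda_1}\cdots\partial_{\lambda_k}\xi\in\C.
\]
By freeness, every element of $(\Z[\mu_p,\frac1p]^\times\otimes\Q)^{\otimes k}$ is a symbol. Goncharov's coproduct formula \cite{GoSym} gives $\partial_\lambda\Li^\mm_k(z)=\lambda(z)\Li^\mm_{k-1}(z)$ for $k\geq2$ and $\partial_\lambda\Li_1^\mm(z)=-\lambda(1-z)$. Consequently,
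\begin{equation}\label{eq:Li3}
[[\partial_{\lambda},\partial_{\lambda'}],\partial_{\lambda''}]\Li_3^\mm(z)
=\lambda''(z)\bigl(\lambda(z)\lambda'(1-z)-\lambda'(z)\lambda(1-z)\bigr).
\end{equation}

\subsection{The relative completion and its Eisenstein part}\label{sec:rel}

Let $\Gamma\subset\Gamma_1(p)$ be a congruence subgroup, $Y$ the associated open modular curve, and $\cC$ its set of cusps. Let $H$ be the variation given by the first cohomology of the universal elliptic curve, and $S^mH$ its symmetric powers.

Our base points $x,y$ are the tangent vectors $\partial/\partial q$, where $q=\exp(2\pi i\,\sigma^{-1}\tau/h)$, $\sigma\in\SL_2(\Z)$, and $h$ is the width of the cusp $\sigma\infty$. We use the same letter for a base point and its cusp. The limit Hodge structure $H_x$ is $\Q\oplus\Q(-1)$. For a unit $u$ on $Y$, we denote by $u(x)$ the leading coefficient of its $q$-expansion. Up to a root of unity, it depends only on the cusp.

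Let $\cO_{xy}$ be the algebra of functions on $\pi_1(Y;x,y)$ which are matrix coefficients of successive extensions of the local systems $S^mH$. Put $\fg_x=\Lie(\operatorname{Spec}\cO_{xx})$, and let $\fu_x$ be the kernel of $\fg_x\to\mathfrak{sl}(H_x)$. We use the following results.

\begin{thm}[Hain \cite{HaMal,HaMod}, Zucker \cite{Zu}, Manin--Drinfeld]\label{thm:Hain}\leavevmode
\begin{enumerate}
\item The $\cO_{xy}$ are ind-mixed Hodge structures, compatibly with products, composition of paths, and the action on $H$. For a unit $u$, the functions $1$ and $\int d\log u$ span the Kummer extension attached to $u(y)/u(x)$.
\item The logarithm $N_x\in\fg_x$ of the loop around $x$ spans a copy of $\Q(1)$.
\item There is an isomorphism of pro-mixed Hodge structures
\[
H_1(\fu_x)\simeq\prod_{m\geq0}H^1(Y,S^mH)^\vee\otimes S^mH_x.
\]
\item $H^1(Y,S^mH)$ is the direct sum of two pure Hodge structures. The cuspidal one has types $(m+1,0)$ and $(0,m+1)$. The other has type $(m+1,m+1)$, and its complexification is the space $\Eis_{m+2}$ of Eisenstein series of weight $m+2$.
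\end{enumerate}
\end{thm}

From now on, we extend scalars to $\C$. We identify all the $H_x$ with one symplectic plane $H_0$, graded in degrees $0$ and $1$ by Hodge type. Let $\fe$ be the free pronilpotent Lie algebra on
\[
\prod_{m\geq0}\Eis_{m+2}^\vee\otimes S^mH_0,
\]
with lower central series $L^\bullet\fe$, and put $\mathcal{G}^E=\SL_2\ltimes\exp\fe$. We give $\Eis_{m+2}^\vee$ the degree $-m-1$. This defines a grading of $\sltwo\ltimes\fe$, and we write $F^j$ for the part of degree at least $j$. All generators of $\fe$ have degree at most $-1$, so
\begin{equation}\label{eq:FL}
F^{-1}\cap L^2\fe=0,\qquad F^{-2}\cap L^3\fe=0.
\end{equation}

Each $f\in\Eis_{m+2}$ defines a logarithmic $1$-form $\omega_f$ with values in the $m$-th Hodge bundle of $S^mH$. Put $\Omega=\sum_ff^\vee\otimes\omega_f$, where $f$ runs over bases of the spaces $\Eis_{m+2}$. Twist the Gauss--Manin connection by $\Omega$, with the sign chosen so that the linear term of parallel transport is $\int\Omega$. We obtain maps
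\[
\rho:\pi_1(Y;x,y)\to\mathcal{G}^E
\]
compatible with composition of paths. This is the Eisenstein part of Manin's quotient; see \cite{HaMod}, where $\fe$ is denoted by $\fu_B$.

Put $\cE_{xy}=\rho^*\cO(\mathcal{G}^E)\subset\cO_{xy}$. The integral \eqref{eq:IEI}, viewed as a function of the path, is an element $\omega$ of $\cE_{xy}$. Its motivic lift is $[\cO_{xy},\omega,\gamma]$.

We record the properties of the induced map $\rho:\fg_x\to\sltwo\ltimes\fe$. On $H_1(\fu_x)$ it is the projection to the Eisenstein summand, so $\rho$ is surjective. It preserves $F$, because Hain's Hodge filtration on iterated integrals is induced by that on the logarithmic forms being integrated \cite{HaMal,HaMod}. Lifting homogeneous generators and approximating along $L^\bullet\fe$, we get
\begin{equation}\label{eq:strict}
\rho(F^j\fg_x)=F^j(\sltwo\ltimes\fe).
\end{equation}

Let $e_{m,x}$ be the residue at $x$ of the weight $m+2$ part of $\Omega$. Since local monodromy is computed by the residue of the connection,
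\begin{equation}\label{eq:N}
\rho(N_x)=\nu_x+c_0\sum_{m\geq0}e_{m,x},
\end{equation}
where $c_0\neq0$ and $\nu_x\in\sltwo$ is nonzero of degree $-1$. An Eisenstein series without residues is zero. Hence, as $x$ varies, the $e_{m,x}$ span $\Eis_{m+2}^\vee\otimes F^mS^mH_0$. In particular, $\sltwo$ and the $e_{m,x}$ generate $\sltwo\ltimes\fe$ topologically.

\section{Combinatorial description of the derivations}

In this section we express the action of $\delta_\lambda$ on $\cE(\Gamma)$ through a free Lie algebra attached to the cusps.

\subsection{Stability of the Eisenstein part}

\begin{lem}\label{lem:stable}
Every $\delta\in I^{-1,-1}\Lie G$ preserves $\fn_x=\ker(\rho:\fg_x\to\sltwo\ltimes\fe)$ and $\cE_{xy}$.
\end{lem}

\begin{proof}
Since $\fe$ is free, $\fn_x/[\fu_x,\fn_x]$ is the cuspidal summand of $H_1(\fu_x)$. By Theorem \ref{thm:Hain}, this summand is topologically generated as an $\sltwo$-module by vectors of type $(a,b)=(-1,m)$ or $(m,-1)$ with $m\geq0$. Lift each such vector to $v\in I^{a,b}\fu_x$. Then $\rho(v)\in F^{-1}\cap L^2\fe=0$. So the lifts lie in $\fn_x$, and they generate it as a closed ideal of $\fg_x$.

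The Hodge structure $H_1(\fu_x)$ is a product of pure ones, so $\delta v\in L^2\fu_x$. The class of $\delta v$ in $L^2\fu_x/L^3\fu_x$ comes from an element of $\bigwedge^2H_1(\fu_x)$ of type $(a-1,b-1)$. Since $a\neq b$, this element projects to zero in the exterior square of the Eisenstein summand. Hence $\rho(\delta v)\in L^3\fe$. We also have $\rho(\delta v)\in F^{-2}$, so $\rho(\delta v)=0$ by \eqref{eq:FL}. As $\delta$ is a derivation, it preserves $\fn_x$.

Finally, $\cE_{xy}$ is the space of $\fn_x$-invariants in $\cO_{xy}$. The action of $\fg_x$ on $\cO_{xy}$ is compatible with the Hodge structures, so $\delta$ preserves this space.
\end{proof}

\subsection{Reduction to weight two}

Let $\mathrm{Div}^0$ be the space of complex divisors of degree zero on $\cC$. The residue map identifies $\Eis_2$ with $\mathrm{Div}^0$, which is spanned by divisors of units. Put $e_c=e_{0,c}$. The Lie algebra $\ff\subset\fe$ generated by $\Eis_2^\vee$ has generators $e_c$ ($c\in\cC$) and the single relation $\sum_ce_c=0$. We identify a function $\phi$ on $\cC$, taken modulo constants, with $\sum_c\phi(c)e_c$.

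For a tuple $b=(b_c)\in\ff^{\cC}$ with $\sum_c[e_c,b_c]=0$, let $D_b$ be the derivation of $\ff$ given by $D_be_c=[e_c,b_c]$. Such tuples are closed under the Ihara bracket
\begin{equation}\label{eq:bracket}
\{b,b'\}_c=D_bb'_c-D_{b'}b_c+[b_c,b'_c].
\end{equation}

Suppose that $\theta\in\Lie G\otimes\C$ preserves every $\cE_{xy}$. Let $\theta_{xy}$ be its contragredient action on $\cE_{xy}^\vee=\cO(\mathcal{G}^E)^\vee$. This algebra contains the enveloping algebra $U(\ff)$. Compatibility with composition of paths means that
\[
\theta_{xz}(gh)=\theta_{xy}(g)h+g\,\theta_{yz}(h).
\]
In particular, $\theta_{xx}$ restricts to a derivation of $\sltwo\ltimes\fe$, and
\begin{equation}\label{eq:Leibniz}
\theta_{xy}(g)=\theta_{xx}(g)+g\,\theta_{xy}(1),\qquad\theta_{xx}-\theta_{yy}=\ad\theta_{xy}(1).
\end{equation}

\begin{defn}
We say that $\theta$ is \emph{described by} the tuple $b$ if it preserves every $\cE_{xy}$, each $\theta_{xx}$ kills $\sltwo$ and the $e_{m,x}$ ($m\geq0$), and
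\[
\theta_{xy}(g)=D_bg+b_xg-gb_y\qquad(g\in U(\ff)).
\]
\end{defn}

\begin{lem}\label{lem:described}
Let $\theta$ and $\theta'$ be described by $b$ and $b'$.
\begin{enumerate}
\item For any $w\in\ff$, the tuple $(b_c+w)_c$ also describes $\theta$.
\item $[\theta,\theta']$ is described by $\{b,b'\}$.
\item If $b=0$, then $\theta$ kills every $\cE_{xy}$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow by substitution. If $b=0$, then $\theta_{xy}(1)=0$, so $\theta_{xx}$ is independent of $x$ by \eqref{eq:Leibniz}. It therefore kills $\sltwo$ and the $e_{m,y}$ for all $m$ and $y$, and hence all of $\sltwo\ltimes\fe$. Since $\mathcal{G}^E$ is connected, $\theta_{xx}=0$. Then $\theta_{xy}=0$ by \eqref{eq:Leibniz}.
\end{proof}

For $\lambda:\C^\times\to\C$, define a linear map
\[
\Lambda_\lambda:\mathrm{Div}^0\to\Eis_2^\vee=(\mathrm{Div}^0)^\vee,\qquad\dv u\mapsto\sum_{c\in\cC}\lambda(u(c))\,e_c.
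\]
By Weil reciprocity, $\Lambda_\lambda$ is a symmetric bilinear form on $\mathrm{Div}^0$.

\begin{prop}\label{prop:tuple}
The element $\delta_\lambda$ is described by any tuple $b$ such that $b_x-b_y=\Lambda_\lambda([x]-[y])$ for all $x,y$.
\end{prop}

\begin{proof}
Write $\delta=\delta_\lambda$. By Lemma \ref{lem:stable}, the operators $\delta_{xy}$ are defined. By \eqref{eq:strict}, $\delta_{xx}F^j\subset F^{j-1}$. Since $\delta$ kills $H_x$ and $H_1(\fu_x)$, we have $\delta_{xx}\sltwo\subset\fe$, $\delta_{xx}\fe\subset L^2\fe$ and $\delta_{xy}(1)\in\fe$.

We first show that $\delta_{xx}$ kills $\sltwo$. By Whitehead's lemma, $\delta_{xx}=\ad w$ on $\sltwo$ for a unique $w\in\fe$ without invariant component. A homogeneous component of $w$ of degree less than $-1$ commutes with $\sltwo$, because $\delta_{xx}F^j\subset F^{j-1}$. Such components therefore vanish, and
\[
w\in\prod_{m>0}\Eis_{m+2}^\vee\otimes F^mS^mH_0.
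\]
By Theorem \ref{thm:Hain} (ii), $\delta_{xx}$ kills \eqref{eq:N}. Modulo $L^2\fe$, this says that $[w,\nu_x]=0$. But $\nu_x$ is injective on $F^mS^mH_0$ for $m>0$, so $w=0$.

It follows that $\delta_{xx}$ is $\sltwo$-equivariant and that $\sum_m\delta_{xx}e_{m,x}=0$. The summands lie in distinct isotypic components, so each of them is zero.

Next, put $b_{xy}=\delta_{xy}(1)$. By \eqref{eq:Leibniz}, $\ad b_{xy}$ kills $\sltwo$ and maps $F^j$ to $F^{j-1}$. Since $\fe$ has trivial center, $b_{xy}$ is an invariant element of degree $-1$. That is, $b_{xy}\in\Eis_2^\vee$. By Theorem \ref{thm:Hain} (i), its value on $d\log u$ is $\lambda(u(x))-\lambda(u(y))$. The symmetry of $\Lambda_\lambda$ now gives $b_{xy}=b_x-b_y$.

By \eqref{eq:Leibniz}, the derivation $\delta_{xx}-\ad b_x$ does not depend on $x$. It sends $e_x$ to $[e_x,b_x]$, so it equals $D_b$ on $\ff$. The first identity of \eqref{eq:Leibniz} then gives the required formula for $\delta_{xy}$.
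\end{proof}

\subsection{Computation with Siegel units}

Now assume \eqref{eq:Gamma}, and put $N=pM$ and $\mathbf{e}(t)=\exp(2\pi it)$. Let $\chi$ be a character of $\Delta_M$, possibly trivial.

\begin{lem}\label{lem:lambda}
There is a homomorphism $\lambda_\chi:\C^\times\to\C$ such that, for nonzero $t\in\frac1N\Z/\Z$,
\[
\lambda_\chi(1-\mathbf{e}(t))=\begin{cases}\chi(j)&\text{if }t=j/p,\\0&\text{if the order of $t$ is not $p$.}\end{cases}
\]
\end{lem}

\begin{proof}
The numbers $1-\mathbf{e}(j/p)$ for $1\leq j\leq r$ and the primes $\ell\mid M$ are multiplicatively independent \cite[Chapter 8]{Wa}. Choose $\lambda':\Q(\mu_p)^\times\to\C$ sending them to $\chi(j)$ and $0$, respectively. Let $\lambda_\chi$ be any extension to $\C^\times$ of $\varphi(M)^{-1}\lambda'\circ\mathrm{N}_{\Q(\mu_N)/\Q(\mu_p)}$.

The formula is clear when $t$ has order $p$. If the order of $t$ divides $M$, then the norm of $1-\mathbf{e}(t)$ is $1$ or a power of a prime dividing $M$. Suppose that the order is $pM'$ with $M'>1$, and let $\sigma_\ell$ be the Frobenius automorphism of $\Q(\mu_p)$ at $\ell$. Then the norm is a power of
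\[
(1-\mathbf{e}(M't))^{\prod_{\ell\mid M'}(1-\sigma_\ell^{-1})},
\]
and $\lambda'$ kills this number because $\chi(\ell)=1$.
\end{proof}

We abbreviate $\delta_{\lambda_\chi}$, $\partial_{\lambda_\chi}$ and $\Lambda_{\lambda_\chi}$ to $\delta_\chi$, $\partial_\chi$ and $\Lambda_\chi$. Write a cusp $x$ as a reduced fraction $a/c$. Let $\cC_\infty$ be the set of cusps with $p\mid c$, and $\cC_0$ its complement. Put
\[
t_x=\begin{cases}\bar\chi(a)&x\in\cC_\infty,\\ \bar\chi(c)&x\in\cC_0,\end{cases}
\qquad A_\chi=\sum_{x\in\cC_\infty}t_xe_x,\qquad B_\chi=\sum_{x\in\cC_0}t_xe_x.
\]
These are well defined because $\Gamma\subset\Gamma_1(p)$ and $\chi$ is even.

\begin{prop}\label{prop:kernel}
For some $\kappa_\chi\in\C$, we have $\Lambda_\chi=\kappa_\chi(A_\chi\otimes B_\chi+B_\chi\otimes A_\chi)$. Hence $\delta_\chi$ is described by $\kappa_\chi b^\chi$, where
\[
b^\chi_x=\begin{cases}t_xB_\chi&x\in\cC_\infty,\\ t_xA_\chi&x\in\cC_0.\end{cases}
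\]
\end{prop}

\begin{proof}
We recall the following facts on the Siegel units $g_v$, where $v=(v_1,v_2)\in(\frac1N\Z/\Z)^2\setminus\{0\}$; see \cite{KL}. After tensoring with $\Q$, they span the units on $Y(N)$ modulo constants, and $g_v\circ\sigma=g_{v\sigma}$ for $\sigma\in\SL_2(\Z)$. The order of $g_v$ at $\infty$ depends only on $v_1$. Up to a root of unity, its leading coefficient at $\infty$ is $1-\mathbf{e}(v_2)$ if $v_1=0$, and $1$ otherwise. By Lemma \ref{lem:lambda}, we obtain
\begin{equation}\label{eq:Siegel}
\lambda_\chi\bigl(g_v(a/c)\bigr)=\begin{cases}\chi(j)&\text{if }v=\frac jp(-c,a)\text{ for some }j,\\0&\text{otherwise.}\end{cases}
\end{equation}

The units for $\Gamma_1(p)\cap\Gamma(M)$ are spanned, modulo constants, by the products of the $g_v$ over the orbits of this group. By \eqref{eq:Siegel}, only orbits of elements of order $p$ contribute to $\Lambda_\chi$. The corresponding products are
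\[
h_j=g_{(0,j/p)},\qquad h'_j=\prod_{i\bmod p}g_{(j/p,i/p)}\qquad(p\nmid j),
\]
and they are invariant under $\Gamma_1(p)$. Formula \eqref{eq:Siegel} gives
\[
\Lambda_\chi(\dv h_j)=\chi(j)A_\chi,\qquad\Lambda_\chi(\dv h'_j)=\chi(j)B_\chi.
\]
So the image of $\Lambda_\chi$ is spanned by $A_\chi$ and $B_\chi$. By symmetry,
\[
\Lambda_\chi=\kappa(A_\chi\otimes B_\chi+B_\chi\otimes A_\chi)+\kappa'A_\chi\otimes A_\chi+\kappa''B_\chi\otimes B_\chi.
\]
If $\chi=1$, then $B_1=-A_1$ and we are done.

If $\chi\neq1$, then $A_\chi$ and $B_\chi$ are linearly independent. Choose $j$ with $\chi(j)\neq1$. The order of $h_j$ at a cusp in $\cC_\infty$ does not depend on $j$, so $d=\dv(h_j/h_1)$ is supported on $\cC_0$. Thus $A_\chi(d)=0$, and
\[
(\chi(j)-1)A_\chi=\Lambda_\chi(d)=B_\chi(d)(\kappa A_\chi+\kappa''B_\chi).
\]
This forces $\kappa''=0$. Likewise, the order of $h'_j$ at $a/c\in\cC_0$ does not depend on $j$, since $ja+ic$ runs over $\Z/p\Z$ as $i$ does. The same argument with $h'_j/h'_1$ gives $\kappa'=0$. The last assertion follows from Proposition \ref{prop:tuple}.
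\end{proof}

\section{Level $7$ as a motivating example}

This section is not used in the proofs. It shows where the relation of the next section first becomes visible.

The curve $Y_1(7)$ is a projective line with six cusps removed, three in $\cC_\infty$ and three in $\cC_0$. The trilogarithm of a cross-ratio $z$ of cusps is thus an iterated integral of Eisenstein series of weight $2$. Let $\chi$ be a cubic character modulo $7$, and evaluate \eqref{eq:Li3} for $(\lambda,\lambda',\lambda'')=(\lambda_\chi,\lambda_{\bar\chi},\lambda_1)$.

If three of the four cusps lie on the same side, then $\lambda_1(z)=0$ by Proposition \ref{prop:kernel}. Otherwise, let the cusps be $x,x'\in\cC_\infty$ and $y,y'\in\cC_0$, and take $z=\frac{(x-x')(y-y')}{(x-y)(x'-y')}$. Then
\[
\lambda_\chi(z)=-\kappa_\chi(t_xt_y+t_{x'}t_{y'}),\qquad
\lambda_\chi(1-z)=-\kappa_\chi(t_x-t_{x'})(t_y-t_{y'}).
\]
Replacing $\chi$ by $\bar\chi$ inverts each $t$, and this multiplies both expressions by the same factor. So \eqref{eq:Li3} vanishes in both cases.

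\section{Proof of the main theorems}

We keep the assumption \eqref{eq:Gamma}. For a character $\chi$ of $\Delta_M$, put
\[
\Xi_\chi=[[\delta_\chi,\delta_{\bar\chi}],\delta_1].
\]

\begin{thm}\label{thm:relation}
The element $\Xi_\chi$ kills every $\cE_{xy}$. In particular, it kills $\cE(\Gamma)$.
\end{thm}

The idea is that $\delta_1$ acts like an infinitesimal Dehn twist along a curve separating $\cC_\infty$ from $\cC_0$, while $[\delta_\chi,\delta_{\bar\chi}]$ acts on the two sides separately.

\begin{proof}
Write $A_+,A_-,A_0$ for $A_\chi,A_{\bar\chi},A_1$, and similarly for $B$. Recall that $A_0+B_0=0$. Let $\ff_\infty$ and $\ff_0$ be the subalgebras of $\ff$ generated by the $e_x$ with $x\in\cC_\infty$ and $x\in\cC_0$, respectively. We keep $t_x$ for the function attached to $\chi$. Then
\[
D_{b^\chi}B_-=\sum_{y\in\cC_0}t_y^{-1}[e_y,t_yA_+]=[B_0,A_+],\qquad D_{b^{\bar\chi}}B_+=[B_0,A_-].
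\]
By \eqref{eq:bracket}, for $x\in\cC_\infty$ we get
\[
\{b^\chi,b^{\bar\chi}\}_x=t_x^{-1}[B_0,A_+]-t_x[B_0,A_-]+[B_+,B_-].
\]
For $x\in\cC_0$, the same formula holds with $A$ and $B$ exchanged. Subtract $[A_+,A_-]+[B_+,B_-]$ from every entry and use $A_0+B_0=0$. The resulting tuple $R$ is
\[
R_x=\begin{cases}
-t_x^{-1}[A_0,A_+]+t_x[A_0,A_-]-[A_+,A_-]\in\ff_\infty&x\in\cC_\infty,\\
-t_x^{-1}[B_0,B_+]+t_x[B_0,B_-]-[B_+,B_-]\in\ff_0&x\in\cC_0.
\end{cases}
\]
By the Jacobi identity,
\begin{equation}\label{eq:Jacobi}
D_RA_0=-[A_-,[A_0,A_+]]+[A_+,[A_0,A_-]]-[A_0,[A_+,A_-]]=0.
\end{equation}

Define a tuple $T$ by $T_x=A_0$ on $\cC_\infty$ and $T_x=0$ on $\cC_0$. Then $b^1_x-A_0=-2T_x$ for all $x$. The derivation $D_T$ is $-\ad A_0$ on $\ff_\infty$ and zero on $\ff_0$. Together with \eqref{eq:Jacobi}, this gives
\[
\{T,R\}_x=\begin{cases}
-[A_0,R_x]-D_RA_0+[A_0,R_x]=0&x\in\cC_\infty,\\
D_TR_x=0&x\in\cC_0.
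\end{cases}
\]

By Proposition \ref{prop:kernel} and Lemma \ref{lem:described}, the elements $[\delta_\chi,\delta_{\bar\chi}]$ and $\delta_1$ are described by multiples of $R$ and $T$. So $\Xi_\chi$ is described by $0$, and it kills every $\cE_{xy}$. It is a derivation of $\cP$ which also kills the motivic $2\pi i$. Hence it kills $\cE(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:codim}]
By Lemma \ref{lem:lambda}, the $\lambda_\chi$ are linearly independent on $\Z[\mu_p,\frac1p]^\times$. The cyclic group $\Delta_M$ has $s$ pairs $\{\chi,\bar\chi\}$ with $\chi\neq\bar\chi$. The corresponding $s$ tensors $[[\lambda_\chi,\lambda_{\bar\chi}],\lambda_1]$ are linearly independent. Since the symbol map is surjective, so are the $s$ linear forms
\[
[[\partial_\chi,\partial_{\bar\chi}],\partial_1]:\cH_{p,3}\otimes\C\to\C.
\]
They vanish on $\cH^\Gamma_{p,3}$ by Theorem \ref{thm:relation}. This proves the bound. The assertion on $E(pM)$ follows because $\Gamma_1(pM)$ satisfies \eqref{eq:Gamma} and $\cH_p\subset\cH_{pM}$.
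\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Li3}]
Put $\zeta=\mathbf{e}(1/p)$ and $z=4\sin^2(\pi/p)$. Then
\[
z=(1-\zeta)(1-\zeta^{-1}),\qquad 1-z=\zeta^{-1}\frac{(1-\zeta)(1-\zeta^6)}{(1-\zeta^2)(1-\zeta^3)}.
\]
So $\lambda_\chi(z)=2$ and $\lambda_\chi(1-z)=(1-\chi(2))(1-\chi(3))$ for every character $\chi$ of $\Delta_M$. By \eqref{eq:Li3},
\[
\Xi_\chi\Li_3^\mm(z)=-4\,(1-\chi(2))(1-\chi(3))(1-\bar\chi(6)).
\]
This is nonzero when $\chi$ is a faithful character of $\Delta_M$. We conclude by Theorem \ref{thm:relation}. If $M=1$ and $p\geq11$, then none of $2,3,6$ is congruent to $\pm1$ modulo $p$, so the hypothesis holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:symbol}]
Consider the algebra generated by the motivic $2\pi i$, its inverse, and all $[\cO_{xy},\omega,\gamma]$ with $\omega\in\cE_{xy}$. It contains $\cE(\Gamma)$. It is stable under every $\delta_\lambda$ by Lemma \ref{lem:stable}, and it is killed by every $\Xi_\chi$.

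Put $W=\Z[\mu_p,\frac1p]^\times\otimes\C$, and let $K\subset W^{\otimes3}$ be the common kernel of the $s$ tensors above. It follows that the symbol of an element of $\cH^\Gamma_{p,k}$ lies in $K^{\otimes n}\otimes W^{\otimes(k-3n)}$, where $n=\lfloor k/3\rfloor$. This space has dimension $(r^3-s)^nr^{k-3n}$.
\end{proof}

\section{An observation on full level structure}\label{sec:full}

Theorem \ref{thm:codim} allows full level structure away from $p$. At $p$ itself, full level structure destroys the relation. We use the homomorphisms $\lambda_\chi$ for $M=1$.

\begin{prop}
If $\chi^2\neq1$, then $\Xi_\chi$ does not kill all the spaces $\cE_{xy}$ attached to $\Gamma(p)$.
\end{prop}

\begin{proof}
The cusps are the nonzero vectors of $\mathbb{F}_p^2$ up to sign. The form $\Lambda_\chi$ is invariant under $\SL_2(\mathbb{F}_p)$. By \eqref{eq:Siegel}, it is nonzero and its image consists of functions $\phi$ with $\phi(jx)=\bar\chi(j)\phi(x)$. Since $\chi^2\neq1$, it follows that $\Lambda_\chi$ is given by a nonzero multiple of the kernel $\bar\chi(\det(x,y))$, where $\bar\chi(0)=0$. Similarly, by double transitivity on $\mathbb{P}^1(\mathbb{F}_p)$, the form $\Lambda_1$ is given by a nonzero multiple of the indicator function of $\det(x,y)=0$.

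Choose $j$ with $z=\bar\chi(j)\neq\pm1$. Number the cusps $(1,0),(j,0),(0,1),(1,j)$ from $1$ to $4$, and let $\bar\ff$ be the quotient of $\ff$ by all the other generators. Let $\tau_{ik}$ be the derivation of $\bar\ff$ which sends $e_i$ to $[e_i,e_k]$ and $e_k$ to $[e_k,e_i]$, and kills the remaining two generators. Modulo inner derivations,
\[
\tau_{12}=\tau_{34},\quad\tau_{13}=\tau_{24},\quad\tau_{14}=\tau_{23},\quad\tau_{12}+\tau_{13}+\tau_{14}=0.
\]
By Proposition \ref{prop:tuple}, the outer derivations induced by $\delta_\chi$, $\delta_{\bar\chi}$ and $\delta_1$ are therefore nonzero multiples of
\[
z^2\tau_{13}+(2z-1)\tau_{14},\qquad z^{-2}\tau_{13}+(2z^{-1}-1)\tau_{14},\qquad\tau_{13}+\tau_{14}.
\]
The first two have determinant $(z-z^{-1})(2-z-z^{-1})\neq0$. So, if $\Xi_\chi$ killed all the $\cE_{xy}$, then
\[
D=[[\tau_{13},\tau_{14}],\tau_{13}+\tau_{14}]
\]
would be equal to $\ad w$ for some $w\in\bar\ff$ of length $3$. Since $De_2=0$ and $\bar\ff$ is free, this would force $w=0$. On the other hand, in the free generators $e_1,e_3,e_4$, the part of $De_1$ which is linear in $e_1$ is $[e_1,[[e_3,e_4],e_3+e_4]]\neq0$. This is a contradiction.
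\end{proof}

\end{document}
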